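\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.24in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Unimodality of Chow functions from two symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni, Matherne, and Vecchi attached a Chow function to every kernel on a
weakly ranked poset. They proved that it is non-negative and unimodal as soon as
one of the two Kazhdan--Lusztig--Stanley functions is non-negative. We give a
simpler proof, in the same generality. It compares one pair of coefficients of the
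augmented Chow function, and it needs neither the numerical canonical
decomposition nor the theorem on products of symmetric unimodal polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:one}

\subsection{Overview}

The Kazhdan--Lusztig--Stanley (KLS) theory, which goes back to Stanley
\cite{Sta92} and Brenti \cite{Bre99}, starts from a kernel $\kappa$ on a weakly
ranked poset $(P,\rho)$ and produces two families of polynomials, the right and
left KLS functions $f$ and $g$. Ferroni, Matherne, and Vecchi \cite{FMV24} added a
third family, the \emph{Chow function} $\HH$. Its special cases include the
Hilbert series of Chow rings of matroids and the $h$-polynomials of barycentric
subdivisions of polytopes. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.1]{FMV24}}]\label{thm:main}
Consider a kernel on a locally finite, weakly ranked poset $(P,\rho)$, and suppose
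that at least one of its KLS functions $f$, $g$ is non-negative. Then $\HH_{st}$
is non-negative and unimodal for all $s\leq t$ in $P$.
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm:main} by the following
argument. Suppose that $g$ is non-negative, take an interval $[s,t]$ of rank
$r>0$, and write $\HH_{st}=\sum_j h_jx^j$. The augmented Chow polynomial
\[
  G_{st}=\HH_{st}+\sum_{s<w\leq t} g^{\rev}_{sw}\,\HH_{wt}
\]
is symmetric about $r/2$. By induction, the sum on the right is made of symmetric
unimodal pieces centered at or to the right of $r/2$. To restore the balance,
$\HH_{st}$ has to lean to the left: $h_j\geq h_{r-j}$ for $j\leq r/2$. But
$\HH_{st}$ is symmetric about $(r-1)/2$, so this inequality reads
$h_j\geq h_{j-1}$.

\subsection{The relation with earlier work}

The only previous proof for arbitrary kernels that we know is the original one
\cite[Theorem~3.12]{FMV24}. It is an induction on the rank which uses the symmetry
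of $\HH$ and three further ingredients.
\begin{itemize}
\item The \emph{numerical canonical decomposition}
\cite[Lemma~3.8 and Theorem~3.9]{FMV24}:
\begin{equation}\label{eq:ncd}
  \HH_{st}=\frac{g^{\rev}_{st}-g_{st}}{x-1}
  +\sum_{s<w<t}\frac{g^{\rev}_{sw}-x\,g_{sw}}{x-1}\,\HH_{wt}.
\end{equation}
\item An expansion of each of the two kinds of quotient in \eqref{eq:ncd} into
geometric sums, to show that it is non-negative, symmetric, and unimodal.
\item The theorem that these three properties together are preserved under
products \cite[Proposition~1]{Sta89}.
\end{itemize}
We keep the induction and the symmetry of $\HH$. The three ingredients above are
replaced by the symmetry of $G$, which takes one line, and by the comparison just
described. In the induction, a unimodal polynomial is only ever multiplied by a
monomial.

The two symmetries are known \cite[Propositions~3.4 and~3.15]{FMV24}. Br\"and\'en
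and Vecchi \cite[Section~2]{BV25} found a much shorter proof of the symmetry of
$\HH$, and we reproduce their computation in Section~\ref{sec:symmetries}. For
matroids, Ferroni, Matherne, Stevens, and Vecchi \cite[Theorem~1.3]{FMSV24} had
already shown that the two symmetries determine the Chow polynomial. Our
contribution is the observation that they give unimodality directly. The
inequalities that appear along the way have the ``top-heavy'' form of Dowling and
Wilson \cite{DW75}. The idea of proving monotonicity by comparing a function with
its mirror image is familiar from the method of moving planes \cite{GNN79}.

For the characteristic kernel there are other approaches, which give more than
unimodality. These include the Hard Lefschetz theorem \cite{AHK18} and symmetric
chain decompositions \cite{ANR25} for matroids, and the monomial order ideals of
Schweitzer and Vecchi \cite{SV26} for general posets.

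\subsection{Paper outline}

Section~\ref{sec:two} fixes the notation. In Section~\ref{sec:three} we define
Chow functions, derive the two symmetries, and prove Theorem~\ref{thm:main}. We end
with a consequence for augmented Chow functions. The one theorem we take from the
literature is the existence and uniqueness of KLS functions, which is already
needed to state Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:two}

\subsection{Symmetric and unimodal polynomials}

For a polynomial $p$ and $i\in\Z$, let $[x^i]p$ be the coefficient of $x^i$, which
is zero if $i<0$. We call $p$ \emph{non-negative} if all of its coefficients are.
A non-negative polynomial is \emph{unimodal} if the sequence $([x^i]p)_{i\in\Z}$
weakly increases up to some index and weakly decreases from there on. We call $p$
\emph{symmetric with center} $c\in\frac12\Z$ if $[x^i]p=[x^{2c-i}]p$ for all
$i\in\Z$.

\begin{lemma}\label{lem:closer}
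Let $p$ be non-negative, unimodal, and symmetric with center $c$. If $i\leq j$ are
integers with $i+j\leq 2c$, then $[x^i]p\leq[x^j]p$.
\end{lemma}

\begin{proof}
Since $i\leq j\leq 2c-i$, unimodality gives
$[x^j]p\geq\min\{[x^i]p,\,[x^{2c-i}]p\}=[x^i]p$.
\end{proof}

\subsection{Kernels and KLS functions}

Let $P$ be a locally finite poset. A \emph{weak rank function} assigns an integer
$\rho_{st}$ to each pair $s\leq t$, so that $\rho_{st}>0$ for $s<t$ and
$\rho_{st}=\rho_{sw}+\rho_{wt}$ for $s\leq w\leq t$.

We compute in the incidence algebra of $P$ over $\Q(x)$. Its elements are the
families $a=(a_{st})_{s\leq t}$ of rational functions, its product is
$(ab)_{st}=\sum_{s\leq w\leq t}a_{sw}b_{wt}$, and its identity is denoted by
$\delta$. As for triangular matrices, $a$ is invertible when all the $a_{ss}$ are
non-zero. If $a$ has entries in $\Z[x]$ and $a_{ss}=\pm1$ for all $s$, then
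$a^{-1}$ has entries in $\Z[x]$ too. Because $\rho$ is additive, the formula
\[
  a^{\rev}_{st}(x)=x^{\rho_{st}}\,a_{st}(x^{-1})
\]
defines an involutive ring automorphism. It sends $x\delta$ to $x^{-1}\delta$.

A \emph{kernel} is an element $\kappa$ with $\kappa_{st}\in\Z[x]$,
$\deg\kappa_{st}\leq\rho_{st}$, $\kappa_{ss}=1$, and $\kappa^{\rev}=\kappa^{-1}$.
For each kernel there are unique elements $f$ and $g$, with entries in $\Z[x]$ and
$f_{ss}=g_{ss}=1$, such that
\begin{equation}\label{eq:kls}
  f^{\rev}=\kappa f,\qquad g^{\rev}=g\kappa,\qquad
  \deg f_{st},\ \deg g_{st}<\tfrac12\rho_{st}\quad\text{for $s<t$};
\end{equation}
see \cite[Theorem~2.2]{Pro18}. These are the \emph{right} and \emph{left KLS
functions}. Such a function is \emph{non-negative} if all of its entries are.

\section{Chow functions}\label{sec:three}

\subsection{Definition and symmetries}\label{sec:symmetries}

Fix a kernel $\kappa$. Setting $x=1$ in $g^{\rev}=g\kappa$ and cancelling the
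invertible element $g(1)$, we find $\kappa(1)=\delta$. Hence the \emph{reduced
kernel} $\overline{\kappa}=(\kappa-x\delta)/(x-1)$ has entries in $\Z[x]$. They are
$-1$ for $s=t$ and $\kappa_{st}/(x-1)$ for $s<t$. Following \cite{FMV24}, the
\emph{Chow function} and the right and left \emph{augmented Chow functions} are
\begin{equation}\label{eq:def}
  \HH=-\overline{\kappa}^{\,-1}=(1-x)(\kappa-x\delta)^{-1},\qquad
  F=\HH f^{\rev},\qquad G=g^{\rev}\HH.
\end{equation}
All three have entries in $\Z[x]$, and their diagonal entries equal $1$.

\begin{lemma}\label{lem:sym}
Let $s<t$ and $r=\rho_{st}$. Then $\HH_{st}$ is symmetric with center $(r-1)/2$,
while $F_{st}$ and $G_{st}$ are symmetric with center $r/2$.
\end{lemma}

\begin{proof}
We argue as in \cite[Theorems~2.2 and~2.11]{BV25}. By \eqref{eq:def} we have
$\kappa\HH=\HH\kappa=x\HH+(1-x)\delta$, and
\[
  \HH^{\rev}=(1-x^{-1})(\kappa^{-1}-x^{-1}\delta)^{-1}
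  =(1-x)\,\kappa\,(\kappa-x\delta)^{-1}=\kappa\HH.
\]
Thus $\HH^{\rev}_{st}=x\HH_{st}$, which is the first claim. By \eqref{eq:kls},
$G^{\rev}=g\kappa\HH=G$ and $F^{\rev}=\HH\kappa f=F$.
\end{proof}

\subsection{Non-negativity and unimodality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $g$ is non-negative. We use induction on $r=\rho_{st}$. If $r=0$ then
$\HH_{st}=1$, so let $r>0$ and put $h_j=[x^j]\HH_{st}$. By the definition of $G$,
\begin{equation}\label{eq:G}
  G_{st}-\HH_{st}=\sum_{s<w\leq t}g^{\rev}_{sw}\,\HH_{wt}.
\end{equation}
Since $g_{sw}$ is non-negative of degree less than $\rho_{sw}/2$, the right-hand
side is a sum, with repetitions allowed, of polynomials
\[
  p=x^k\,\HH_{wt},\qquad\text{where $s<w\leq t$ and $k\geq\tfrac12(\rho_{sw}+1)$.}
\]
Each such $p$ is non-negative and unimodal by induction. It is symmetric, with
center $k+\frac12(\rho_{wt}-1)$ if $w<t$ and with center $k$ if $w=t$. In both
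cases the center is at least $r/2$.

Let $j\leq r/2$ be an integer. Lemma~\ref{lem:closer} gives
$[x^j]p\leq[x^{r-j}]p$ for every $p$. Adding these inequalities, we get
\[
  [x^j]G_{st}-h_j\;\leq\;[x^{r-j}]G_{st}-h_{r-j}.
\]
By Lemma~\ref{lem:sym}, the two coefficients of $G_{st}$ are equal and
$h_{r-j}=h_{j-1}$. Hence $h_{j-1}\leq h_j$, that is,
\[
  0=h_{-1}\leq h_0\leq h_1\leq\cdots\leq h_{\lfloor r/2\rfloor}.
\]
As $\HH_{st}$ is symmetric with center $(r-1)/2$, it is non-negative and unimodal.

If instead $f$ is non-negative, replace \eqref{eq:G} by
$F_{st}-\HH_{st}=\sum_{s\leq w<t}\HH_{sw}f^{\rev}_{wt}$. The pieces are now
$x^k\HH_{sw}$ with $s\leq w<t$ and $k\geq\frac12(\rho_{wt}+1)$. Their centers are
again at least $r/2$, and the argument applies with $F$ in place of $G$.
\end{proof}

\begin{example}
Let $P=[\widehat0,\widehat1]$ be the Boolean lattice of rank $r=3$. Take $g_{st}=1$
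on every proper interval, $g_{\widehat0\widehat1}=1+ax$ for an integer $a$, and
$\kappa=g^{-1}g^{\rev}$. The intervals of rank $1$ and $2$ have Chow polynomials
$1$ and $1+x$, so the right-hand side of \eqref{eq:G} is
\[
  3x(1+x)+3x^2+(ax^2+x^3)=3x+(a+6)x^2+x^3.
\]
The pieces $x(1+x)$, $x^2$, and $x^3$ have centers $3/2$, $2$, and $3$. Comparing
degrees $0$ and $3$ gives $h_0=1$. Comparing degrees $1$ and $2$ gives
$h_1-h_0=(a+6)-3$. Thus $\HH_{\widehat0\widehat1}=1+(a+4)x+x^2$, in agreement with
\cite[Example~3.5]{FMV24}, where the parameter is $m=a-3$.
\end{example}

\begin{remark}
The two proofs are related as follows. In the identity $G_{st}=G^{\rev}_{st}$,
substitute $\HH^{\rev}_{wt}=x\HH_{wt}$ for all $w<t$ and solve for $\HH_{st}$. The
result is \eqref{eq:ncd}. Solving requires a division by $x-1$, and this division
creates the geometric sums and the products that must then be shown to be unimodal.
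The undivided identity already expresses the differences $h_j-h_{j-1}$, whose signs
are all that the theorem asks for.
\end{remark}

\subsection{Augmented Chow functions}

The same pieces also give the unimodality of the augmented Chow functions. One can
alternatively deduce this from Theorem~\ref{thm:main} and
\cite[Theorem~2.14]{BV25}, where augmented Chow polynomials are realized as Chow
polynomials of a larger poset.

\begin{corollary}
If $g$ is non-negative, then every $G_{st}$ is non-negative and unimodal. If $f$ is
non-negative, the same holds for every $F_{st}$.
\end{corollary}

\begin{proof}
Let $g$ be non-negative. We may assume that $r=\rho_{st}>0$. By \eqref{eq:G}, the
polynomial $G_{st}$ is the sum of $\HH_{st}$ and the pieces $p$. All of these are
non-negative, unimodal, and symmetric with center at least $(r-1)/2$. So
Lemma~\ref{lem:closer} gives $[x^{j-1}]G_{st}\leq[x^j]G_{st}$ for $j\leq r/2$.
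Since $G_{st}$ is symmetric with center $r/2$, the claim follows. The proof for $F$
uses the pieces $x^k\HH_{sw}$ in the same way.
\end{proof}

\end{document}
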